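\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\Var}{{\operatorname{Var}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\p}{{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Fisher metric of sums of independent random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem for the Fisher information matrix of a weighted sum of independent random vectors in $\R^n$, in the operator norm and with constants that do not depend on $n$. Under a Poincar\'e inequality the rate is the optimal one, namely the sum of the fourth powers of the weights. This answers a question of Eskenazis and Gavalakis, whose estimate for Gaussian mixtures we also improve. For isotropic log-concave summands the optimal rate holds without any regularity assumption as soon as the squared weights are at most $c/\log (n+1)$. Furthermore, we show that a condition involving the dimension is unavoidable here: for every $k$, the sum of $k$ independent isotropic log-concave vectors can have arbitrarily large Fisher information, and can be almost singular to an arbitrarily small translate of itself.
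\end{abstract}

\noindent {\em MSC2020: 60F05, 62B10, 52A23}

\noindent {\em Keywords: Fisher metric, monotonicity, central limit theorem, Stein kernel, log-concave measure}

\section{Introduction}\label{sec:intro}

The translates of a random vector $X$ in $\R^n$ form a statistical model, and the Fisher metric of this model is given by a constant matrix $J(X)$, the \emph{Fisher information matrix}. If $X$ is \emph{isotropic}, that is, centered with covariance matrix $\Id$, then $J(X) \succeq \Id$, with equality only for the standard Gaussian. Now let $X_1, \ldots, X_k$ be independent and isotropic, and put
\begin{equation}\label{eq:S}
S := a_1 X_1 + \cdots + a_k X_k, \qquad \mbox{where } a_1^2 + \cdots + a_k^2 = 1.
\end{equation}
Convergence of $J(S)$ to $\Id$ is a strong form of the central limit theorem. It is strongest when measured in the operator norm $\|\cdot\|$. For instance, if $\|J(S) - \Id\|$ is small, then any one coordinate of $S$ is on average nearly Gaussian even after \emph{all} the other coordinates have been revealed, cf. Proposition~\ref{prop:conditional}. A bound for the normalized trace of $J(S) - \Id$ says nothing about a given direction when $n$ is large.

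For $n = 1$ the subject is well understood. Johnson and Barron \cite{JB} obtained the rate $1/k$ for equal weights, assuming finite Fisher information and a Poincar\'e inequality. Artstein, Ball, Barthe and Naor \cite{ABBN} found the rate $\|a\|_4^4 = \sum a_i^4$ for the relative entropy of weighted sums, and Bobkov, Chistyakov and G\"otze \cite{BCG} treated the Fisher information under moment conditions. In higher dimensions, Courtade, Fathi and Pananjady \cite{CFP} estimated the trace after a Gaussian vector has been added to $S$, and Deng, Wang and Xu \cite{DWX} extended the method of Johnson and Barron, again for the trace. Limit theorems under log-concavity are studied in \cite{YY}.

The first estimate in operator norm is due to Eskenazis and Gavalakis \cite{EG}. They considered identically distributed Gaussian mixtures $X_i = M_i^{1/2} Z_i$ for which $\|M_i\|$ and $\|M_i^{-1}\|$ have finite moments of order $1 + \delta$, where $\delta \in (0,1]$, and proved that
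\begin{equation}\label{eq:EG}
\|J(S) - \Id\| \leq C \log^\delta (n+1)\, \|a\|_{2 + 2\delta}^{2\delta/(1+\delta)},
\end{equation}
with $C$ depending on the law of $M_1$. They asked for an extension to more general classes of random vectors, and for sharper rates. We provide both.

Our starting point is the notion of a parametrized measure model of Ay, Jost, L\^e and Schwachh\"ofer \cite{AJLS}. There, the derivative of a model is a signed measure, and the measures of the model need not have common null sets. Under a statistic, the logarithmic derivative is replaced by its conditional expectation, so that its norm decreases. We apply this to the statistic which adds up the summands. The joint law of $X_1, \ldots, X_k$ may have no differentiable translates at all, as for uniform measures on convex bodies. But \emph{any} signed measure on the product space which is mapped to the derivative of the law of $S$ yields an upper bound for $J(S)$. We construct such measures by deforming some of the summands along vector fields and letting the remaining summands correct the error.

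The resulting estimate is Theorem~\ref{thm:main}. If the summands satisfy a Poincar\'e inequality with constant $R$, if $\|J(X_i)\| \leq J_0$ and if $a_i^2 \leq 1/2$, then it gives
\begin{equation}\label{eq:intro-P}
\|J(S) - \Id\| \leq 8 J_0 (R-1)\, \|a\|_4^4 .
\end{equation}
The dimension does not appear, and the rate is optimal. For Gaussian mixtures it replaces the right hand side of (\ref{eq:EG}) by $C\|a\|_{2+2\delta}^{2+2\delta}$, cf. Corollary~\ref{cor:rates}. Thus the logarithm disappears, and for $\delta = 1$ and equal weights the rate improves from $k^{-1/4}$ to $k^{-1}$.

We then turn to log-concave summands, for which $J_0$ is often infinite. By the recent solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BK}, their Poincar\'e constants are universally bounded. In Theorem~\ref{thm:logconcave} we show that there are universal constants $c, C > 0$ such that, with no further hypothesis,
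\begin{equation}\label{eq:intro-LC}
\|J(S) - \Id\| \leq C \|a\|_4^4 \qquad \mbox{whenever } \max_i a_i^2 \leq \frac{c}{\log (n+1)}.
\end{equation}
For equal weights, a number of summands logarithmic in $n$ is therefore enough.

Since the Poincar\'e constant is free of the dimension, one might expect that $\log(n+1)$ can be dropped from (\ref{eq:intro-LC}). It can indeed be dropped for unconditional summands, cf. Remark~\ref{rem:unconditional}, but in general it cannot. In Theorem~\ref{thm:counter} we construct, for every $k$, independent isotropic log-concave vectors $X_1, \ldots, X_k$ such that one coordinate of their sum is determined by the other coordinates with any prescribed precision. Their laws differ only by permutations of the coordinates. Hence the central limit theorem for the Fisher metric does not hold uniformly over all dimensions and all log-concave summands. We do not determine the exact growth of the number of summands required, nor do we decide whether a bounded number suffices when the laws of the summands are equal.

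Section~\ref{sec:models} introduces translation models and the deformations which we use. The general estimates are proved in Section~\ref{sec:clt} and applied to log-concave vectors in Section~\ref{sec:logconcave}. The final Section~\ref{sec:counter} contains the counterexample.

\section{Translation models and Stein pairs}\label{sec:models}

\subsection{The Fisher metric of a translation model}

We write $C_b^1$ for the space of bounded $C^1$-functions with bounded gradient, and $\preceq$ for the usual order on symmetric matrices.

\begin{definition}[Score]\label{def:score}
Let $X$ be a random vector in $\R^n$. A square integrable random vector $\rho$ on the same probability space is called a \emph{score} of $X$ if
\begin{equation}\label{eq:score}
\E\, \p_\theta \phi(X) = \E\, \la \rho, \theta \ra \phi(X) \qquad \mbox{for all } \theta \in \R^n \mbox{ and } \phi \in C_b^1 .
\end{equation}
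\end{definition}

We do not require $\rho$ to be a function of $X$. Taking $\phi = 1$ shows that $\E \rho = 0$. If $\rho$ is a score, then so is $\rho_X := \E[\rho \mid X]$, and this is the only score which is a function of $X$. We put $J(X) := \E\, \rho_X \rho_X^T$, and we set $\|J(X)\| := \infty$ if $X$ has no score.

If $X$ has a score, then by (\ref{eq:score}) it has a density $f \in W^{1,1}(\R^n)$ with $\rho_X = -(\nabla f/f)(X)$. In this case the laws of $X + \xi$, $\xi \in \R^n$, form a $2$-integrable statistical model in the sense of \cite{AJLS}. Its logarithmic derivative at $\xi = 0$ is $\rho_X$, and its Fisher metric is $J(X)$. The monotonicity theorem of \cite{AJLS}, Section~5, appears here as the contraction property of the conditional expectation:
\begin{equation}\label{eq:mono}
J(X) \preceq \E\, \rho \rho^T \qquad \mbox{for every score } \rho \mbox{ of } X.
\end{equation}
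If $X$ and $Y$ are independent, then $\rho_Y$ is a score of $X + Y$, whence
\begin{equation}\label{eq:add}
J(X+Y) \preceq J(Y).
\end{equation}
Moreover, $C_b^1$ is dense in $L^2$ of the law of $X$. By the Riesz representation theorem,
\begin{equation}\label{eq:dual}
\la J(X)\theta, \theta \ra = \sup \bigl\{ (\E\, \p_\theta \phi(X))^2 \, : \, \phi \in C_b^1,\ \E\, \phi(X)^2 \leq 1 \bigr\},
\end{equation}
and $X$ has a score if and only if the supremum is finite for all $\theta$ in a basis.

\subsection{Stein pairs}

A translation moves every point by the same vector $\theta$. We shall also move $X$ by a random vector $\tau\theta$ which equals $\theta$ only on average.

\begin{definition}[Stein pair]\label{def:pair}
A \emph{Stein pair} for $X$ consists of a square integrable random matrix $\tau$ and a square integrable random vector $s$, defined on the same probability space as $X$, such that $\E \tau = \Id$ and
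\begin{equation}\label{eq:pair}
\E \la \tau \theta, \nabla \phi(X) \ra = \E\, \la s, \theta \ra \phi(X) \qquad \mbox{for all } \theta \in \R^n \mbox{ and } \phi \in C_b^1.
\end{equation}
If $X$ is isotropic, then the \emph{size} of the pair is $(\alpha, \beta)$, where
\[
\alpha := \|\E\, s s^T - \Id\| \qquad \mbox{and} \qquad \beta := \|\E\, (\tau - \Id)^T (\tau - \Id)\|.
\]
\end{definition}

Again $\E s = 0$. If $X$ is isotropic, then by truncation (\ref{eq:pair}) extends to linear $\phi$ and gives $\E\, X s^T = \Id$. Therefore,
\begin{equation}\label{eq:CR}
\E\, (s - X)(s - X)^T = \E\, s s^T - \Id .
\end{equation}

\begin{example}\label{ex:pairs}
Let $X$ be isotropic.
\begin{enumerate}
\item[(1)] If $X$ has a score, then $(\Id, \rho_X)$ is a Stein pair of size $(\|J(X)\| - 1, 0)$. In this case (\ref{eq:CR}) is the Cram\'er--Rao inequality.

\item[(2)] If $(\tau, X)$ is a Stein pair, then $\tau$ is called a \emph{Stein kernel}, and $\alpha = 0$. Suppose that $X$ satisfies a \emph{Poincar\'e inequality with constant $R$}, that is, $\Var\, \phi(X) \leq R\, \E |\nabla \phi(X)|^2$ for all $\phi \in C_b^1$. Then there is a Stein kernel with $\beta \leq R - 1$, as shown in \cite{CFP}. Indeed, the functional $\nabla \phi(X) \mapsto \E \la X, \theta \ra \phi(X)$ has norm at most $\sqrt R\, |\theta|$ on the closure of the gradients in $L^2$. Its Riesz representative is linear in $\theta$, and we call it $\tau\theta$. Testing with truncated linear functions gives $\E \tau = \Id$, whence $\E|\tau\theta - \theta|^2 = \E |\tau\theta|^2 - |\theta|^2 \leq (R-1)|\theta|^2$.

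\item[(3)] Let $X = M^{1/2} Z$ be a \emph{Gaussian mixture}, where $Z$ is standard Gaussian and $M$ is an independent positive definite random matrix with $\E M = \Id$. Suppose that $\E\|M\|^{1+\delta} \leq m$ for some $\delta \in (0,1]$, and let $t > 0$ satisfy $m t^\delta \leq 1/2$. Let $\chi$ be the indicator of the event $\|M\| \leq 1/t$, so that $\bar M := \E\, \chi M \succeq (1 - m t^\delta)\Id$. Gaussian integration by parts, given $M$, shows that
\[
\tau := \chi M \bar M^{-1}, \qquad s := \chi \bar M^{-1} X
\]
is a Stein pair. Since $\E\, ss^T = \bar M^{-1}$ and $\|\bar M^{-1}\| \leq 2$, its size satisfies
\begin{equation}\label{eq:mixture}
\alpha \leq 2 m t^\delta \qquad \mbox{and} \qquad \beta \leq 4\, \E\, \chi \|M\|^2 \leq 4 m t^{\delta - 1}.
\end{equation}
\end{enumerate}
\end{example}

The error $\theta - \tau\theta$ of such a deformation is a constant from the point of view of an independent summand, which can therefore correct it by a translation.

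\begin{proposition}\label{prop:transfer}
Let $(\tau, s)$ be a Stein pair for $X$. Let $Y$ be independent of $(X, \tau, s)$, and suppose that $Y$ has a score. Then $s + (\Id - \tau)^T \rho_Y$ is a score of $X + Y$, and
\begin{equation}\label{eq:transfer}
\|J(X+Y)\| \leq \|\E\, s s^T\| + \|\E\, (\tau - \Id)^T(\tau - \Id)\| \, \|J(Y)\|.
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta := \theta - \tau\theta$. We apply (\ref{eq:pair}) for fixed $Y$, and (\ref{eq:score}) for fixed $(X, \tau)$, and obtain
\begin{align*}
\E\, \p_\theta \phi(X+Y) & = \E \la \tau\theta, \nabla\phi(X+Y) \ra + \E \la \zeta, \nabla\phi(X+Y) \ra \\
& = \E \bigl( \la s, \theta \ra + \la \rho_Y, \zeta \ra \bigr) \phi(X+Y).
\end{align*}
By independence, $\E \la \rho_Y, \zeta \ra^2 = \E \la J(Y)\zeta, \zeta \ra \leq \|J(Y)\|\, \E|\zeta|^2$. The two terms in the bracket are orthogonal because $\E \rho_Y = 0$. Thus, (\ref{eq:transfer}) follows from (\ref{eq:mono}).
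\end{proof}

\begin{remark}
For Gaussian $Y$, a representation of the score of $X + Y$ by a Stein kernel of $X$ is the basis of the estimates in \cite{LNP} and \cite{CFP}, Section~4.3. The decay of Fisher information for measures with bounded Poincar\'e constant, with Stein kernels as a tool, is also used by Colbrook and Stepaniants \cite{CS} in their proof of the reverse Faber--Krahn inequality. Our iteration of (\ref{eq:transfer}) in Section~\ref{sec:memory} should be regarded as related to their work.
\end{remark}

\section{The central limit theorem for the Fisher metric}\label{sec:clt}

\subsection{The main estimate}

In this section $X_1, \ldots, X_k$ are independent and isotropic, and $S$ is given by (\ref{eq:S}) with all $a_i \neq 0$. Let $(\tau_i, s_i)$ be a Stein pair of size $(\alpha_i, \beta_i)$ for $X_i$. We may assume that the triples $(X_i, \tau_i, s_i)$ are independent. For a nonempty set $I \subset \{1, \ldots, k\}$ we define
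\[
S_I := \sum_{i \in I} a_i X_i, \qquad v_I := \sum_{i \in I} a_i^2, \qquad
\tau_I := \frac1{v_I} \sum_{i \in I} a_i^2 \tau_i, \qquad s_I := \frac1{v_I} \sum_{i \in I} a_i s_i ,
\]
and we call $v_I$ the \emph{weight} of $I$. Applying (\ref{eq:pair}) to one summand at a time shows that $(\tau_I, s_I)$ is a Stein pair for $S_I$. By independence,
\begin{equation}\label{eq:sumpair}
\|\E\, s_I s_I^T\| \leq \frac1{v_I^2} \sum_{i \in I} a_i^2 (1 + \alpha_i), \qquad
\|\E\, (\tau_I - \Id)^T(\tau_I - \Id)\| \leq \frac1{v_I^2} \sum_{i \in I} a_i^4 \beta_i .
\end{equation}
In particular, the pairs from Example~\ref{ex:pairs}(1) together with (\ref{eq:mono}) give the following version of Stam's inequality \cite{Stam}:
\begin{equation}\label{eq:stam}
\|J(S_I)\| \leq \frac1{v_I} \max_i \|J(X_i)\|.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\{1, \ldots, k\} = I_1 \,\dot\cup\, I_2$, and suppose that $\|J(S_{I_1})\| \leq \Lambda$ and $\|J(S_{I_2})\| \leq \Lambda$. Then
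\begin{equation}\label{eq:main}
\|J(S) - \Id\| \leq \sum_{i=1}^k \bigl( a_i^2 \alpha_i + 2 \Lambda\, a_i^4 \beta_i \bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho_j := \rho_{S_{I_j}}$ for $j = 1,2$. By Proposition~\ref{prop:transfer}, both
\[
s_{I_1} + (\Id - \tau_{I_1})^T \rho_2 \qquad \mbox{and} \qquad s_{I_2} + (\Id - \tau_{I_2})^T \rho_1
\]
are scores of $S$. Hence so is their convex combination $\rho$ with coefficients $v_{I_1}$ and $v_{I_2}$. We have $\rho - S = r_0 + r_1 + r_2$, where
\[
r_0 := \sum_{i=1}^k a_i (s_i - X_i), \qquad
r_1 := \sum_{i \in I_1} a_i^2 (\Id - \tau_i)^T \rho_2, \qquad
r_2 := \sum_{i \in I_2} a_i^2 (\Id - \tau_i)^T \rho_1 .
\]
We assert that $r_0$ and $r_1$ are uncorrelated. For $i \in I_1$, the vector $\rho_2$ is centered and independent of the remaining factors in $(s_i - X_i) r_1^T$. For $i \in I_2$, the same is true of the matrix $\Id - \tau_{I_1}$. Likewise, $r_0$ and $r_2$ are uncorrelated.

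Let $\theta$ be a unit vector. Then $\E \la r_0, \theta \ra^2 \leq \sum a_i^2 \alpha_i$ by (\ref{eq:CR}), and $\E \la r_j, \theta \ra^2 \leq \Lambda \sum_{i \in I_j} a_i^4 \beta_i$ for $j = 1,2$ by (\ref{eq:sumpair}). Since $S$ is isotropic and $\rho_S - S = \E[\rho - S \mid S]$, it follows from (\ref{eq:CR}) that
\[
0 \leq \la (J(S) - \Id)\theta, \theta \ra = \E \la \rho_S - S, \theta \ra^2
\leq \E \la r_0, \theta \ra^2 + 2\, \E \la r_1, \theta \ra^2 + 2\, \E \la r_2, \theta \ra^2 ,
\]
which shows (\ref{eq:main}).
\end{proof}

If we distribute the indices one by one, always to the lighter of two sets, then we obtain a partition with
\begin{equation}\label{eq:halves}
v_{I_1}, v_{I_2} \geq \tfrac12 \bigl(1 - \max_i a_i^2 \bigr).
\end{equation}

\begin{corollary}\label{cor:rates}
\begin{enumerate}
\item[(1)] Suppose that each $X_i$ satisfies a Poincar\'e inequality with constant $R$, that $\|J(X_i)\| \leq J_0$, and that $a_i^2 \leq 1/2$ for all $i$. Then
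\[
\|J(S) - \Id\| \leq 8 J_0 (R-1) \sum_i a_i^4 .
\]
\item[(2)] Suppose that $X_i = M_i^{1/2} Z_i$ are Gaussian mixtures with $\E M_i = \Id$, $\|\E M_i^{-1}\| \leq J_0$ and $\E\|M_i\|^{1+\delta} \leq m$, where $\delta \in (0,1]$. Then for all weights
\[
\|J(S) - \Id\| \leq 34\, J_0\, m \sum_i |a_i|^{2 + 2\delta}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In the second case $M_i^{-1} X_i$ is a score of $X_i$, so that $\|J(X_i)\| \leq J_0$ in both cases. If all $a_i^2 \leq 1/2$, then by (\ref{eq:halves}) and (\ref{eq:stam}) Theorem~\ref{thm:main} applies with $\Lambda = 4J_0$. The first statement now follows from Example~\ref{ex:pairs}(2).

For the second, note that $J_0 \geq 1$ and $m \geq 1$. If some $a_i^2 > 1/2$, then the claim follows from $\|J(S)\| \leq J_0$. Otherwise we choose the pair for $X_i$ according to $t := a_i^2$. If $m t^\delta \leq 1/2$, then we use Example~\ref{ex:pairs}(3), and by (\ref{eq:mixture}) the $i$th term in (\ref{eq:main}) is at most $(2 + 32 J_0)\, m t^{1+\delta}$. If $m t^\delta > 1/2$, then we use Example~\ref{ex:pairs}(1), and this term is at most $J_0 t \leq 2 J_0\, m t^{1+\delta}$.
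\end{proof}

\begin{example}\label{ex:gamma}
A Gamma variable with shape parameter $r > 2$ and unit scale has variance $r$ and Fisher information $1/(r-2)$. Let the $X_i$ have independent standardized Gamma coordinates with shape parameter $3$. They are log-concave, and $R$ and $J_0$ do not depend on $n$. For equal weights we get
\[
J(S) - \Id = \frac{2}{3k - 2}\, \Id, \qquad \mbox{whereas } \|a\|_4^4 = \frac1k .
\]
Thus, the rate in (\ref{eq:intro-P}) and (\ref{eq:intro-LC}) cannot be improved in any dimension.
\end{example}

Estimates in operator norm have the following consequence. We denote the relative entropy by $\mathrm{Ent}$ and the orthogonal projection onto a subspace $E$ by $P_E$.

\begin{proposition}\label{prop:conditional}
Let $E \subset \R^n$ be a subspace with standard Gaussian measure $\gamma_E$, and let $\nu$ be the conditional law of $P_E S$ given $P_{E^\perp} S$. Then
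\[
\E\, \mathrm{Ent}(\nu \,|\, \gamma_E) \leq \tfrac12 \dim E \cdot \|J(S) - \Id\|.
\]
\end{proposition}

\begin{proof}
We may assume that $S$ has a score. Then almost surely $\nu$ has the score $P_E \rho_S$. By the Gaussian logarithmic Sobolev inequality \cite{Gross}, the left hand side is at most $\frac12 \E |P_E(\rho_S - S)|^2$. By (\ref{eq:CR}) this equals $\frac12 \operatorname{tr} P_E (J(S) - \Id)$.
\end{proof}

\subsection{Removing the Fisher information of the summands}\label{sec:memory}

The factor $J_0$ in Corollary~\ref{cor:rates} is too large for our next application. We now show that its influence decays exponentially in the number of summands.

\begin{proposition}\label{prop:memory}
Suppose that each $X_i$ has a Stein kernel with $\beta_i \leq \beta$, where $\beta \geq 1$, and that $a_i^2 \leq \eta$ for all $i$, where $\beta\eta \leq 1/100$. Suppose further that $\|J(S_I)\| \leq \Lambda_0$ for every set $I$ of weight at least $1/8$. Then
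\[
\|J(S) - \Id\| \leq 2\beta\, (16 + 2^{-r} \Lambda_0) \sum_i a_i^4, \qquad \mbox{where } r := \Bigl\lfloor \frac{1}{15\beta\eta} \Bigr\rfloor .
\]
\end{proposition}

\begin{proof}
Take a partition satisfying (\ref{eq:halves}), so that both parts have weight at least $0.495$. By Theorem~\ref{thm:main} it suffices to show that $\|J(S_{I_1})\| \leq 16 + 2^{-r}\Lambda_0$, since the argument for $I_2$ is the same.

If $I$ and $I'$ are disjoint, then (\ref{eq:transfer}) and (\ref{eq:sumpair}) imply
\begin{equation}\label{eq:recursion}
\|J(S_{I \cup I'})\| \leq \frac1{v_I} + \frac{\beta\eta}{v_I}\, \|J(S_{I'})\|.
\end{equation}
We choose disjoint subsets $L_0, L_* \subset I_1$ with weights in $[1/8, 1/8 + \eta]$. The rest of $I_1$ has weight at least $1/5 \geq 3\beta\eta r$. Hence it contains disjoint subsets $L_1, \ldots, L_r$ with weights in $[2\beta\eta, 3\beta\eta]$. Let $\Lambda_j := \|J(S_{L_0 \cup \cdots \cup L_j})\|$ for $1 \leq j \leq r$. Then (\ref{eq:recursion}) gives
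\[
\Lambda_j \leq \frac1{2\beta\eta} + \frac12 \Lambda_{j-1}, \qquad \mbox{whence} \qquad \Lambda_r \leq \frac1{\beta\eta} + 2^{-r}\Lambda_0 .
\]
We apply (\ref{eq:recursion}) once more with $I = L_*$, and add the unused indices of $I_1$ by means of (\ref{eq:add}). This yields $\|J(S_{I_1})\| \leq 8 + 8\beta\eta\Lambda_r \leq 16 + 2^{-r}\Lambda_0$.
\end{proof}

\section{Log-concave summands}\label{sec:logconcave}

A random vector is called \emph{log-concave} if it has a density $e^{-V}$ with $V: \R^n \to (-\infty, \infty]$ convex. This class is closed under independent sums and surjective linear maps. We shall use the following known results.
\begin{enumerate}
\item[(a)] There is a universal constant $R$ such that every isotropic log-concave vector satisfies a Poincar\'e inequality with constant $R$. This is the Kannan--Lov\'asz--Simonovits conjecture, see \cite{BKL}, Theorem~1.1, and \cite{BK}.
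\item[(b)] An isotropic log-concave real random variable has a density bounded by $1$, and it is nonnegative with probability at least $1/e$, see \cite{LV}, Section~5.
\item[(c)] If three independent real random variables have densities with total variations $b_1, b_2, b_3$, then the Fisher information of their sum is at most $\frac12 (b_1 b_2 + b_1 b_3 + b_2 b_3)$, see \cite{BCG}.
\end{enumerate}

To start the iteration we need a bound which is polynomial in $n$. Estimates like (\ref{eq:perimeter}) below are known, cf. \cite{EGT}; we include the short proof.

\begin{proposition}\label{prop:three}
Let $Z_1, Z_2, Z_3$ be independent isotropic log-concave vectors in $\R^n$, and let $c_j^2 \geq v > 0$ for $j = 1,2,3$. Then
\[
\|J(c_1 Z_1 + c_2 Z_2 + c_3 Z_3)\| \leq \frac{3\,(44 n)^2}{2v}.
\]
\end{proposition}

\begin{proof}
By (\ref{eq:dual}), an upper bound for $\|J\|$ is preserved under weak limits. We may therefore replace $Z_j$ by $\sqrt{1-t}\, Z_j + \sqrt t\, G_j$, with $t > 0$ small and independent standard Gaussian vectors $G_j$. Then $Z_j$ has a positive smooth density $f_j = e^{-V}$ with exponential decay, and $\nabla V$ is Lipschitz. We assert that
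\begin{equation}\label{eq:perimeter}
\int |\nabla f_j| \, dx \leq 44 n .
\end{equation}

Integration by parts gives $\E \la \nabla V(Z_j), Z_j - x_0 \ra = n$ for every $x_0$. Taking for $x_0$ a minimum point of $V$, convexity yields $\E V(Z_j) - \min V \leq n$. Thus the convex set $L := \{V \leq \min V + 10n\}$ has probability at least $0.9$. By (b), every half-space $\{\la x, \theta \ra \geq 1/4\}$ with $|\theta| = 1$ has probability at least $1/e - 1/4 > 0.1$. By the separation theorem, $L$ therefore contains the ball of radius $1/4$ about the origin. For $|u| \leq 1/4$ and all $x$ we get
\[
\la \nabla V(x), u \ra \leq V(u) - V(x) + \la \nabla V(x), x \ra \leq 10 n + \la \nabla V(x), x \ra .
\]
Maximizing over $u$ and integrating against $f_j$ proves (\ref{eq:perimeter}).

Now fix a unit vector $\theta$, let $Z := \sum c_j Z_j$, and condition on the three projections $P_{\theta^\perp} Z_j$. Let $b_j$ be the total variation of the conditional density of $c_j \la Z_j, \theta \ra$. The $b_j$ are independent, and $\E b_j = |c_j|^{-1} \int |\p_\theta f_j| \leq 44 n/\sqrt v$. Applying (c) and (\ref{eq:dual}) conditionally, and then the Cauchy--Schwarz inequality, we obtain
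\begin{equation}\label{eq:three}
(\E\, \p_\theta \phi(Z))^2 \leq \tfrac12\, \E (b_1 b_2 + b_1 b_3 + b_2 b_3)\; \E\, \phi(Z)^2 .
\end{equation}
The claim follows from (\ref{eq:dual}).
\end{proof}

\begin{theorem}\label{thm:logconcave}
There are universal constants $c, C > 0$ with the following property. Let $X_1, \ldots, X_k$ be independent isotropic log-concave vectors in $\R^n$, and let $S$ be given by (\ref{eq:S}), where $a_i^2 \leq c/\log(n+1)$ for all $i$. Then $S$ has a score, and
\[
\|J(S) - \Id\| \leq C \sum_i a_i^4 .
\]
\end{theorem}

\begin{proof}
By (a) and Example~\ref{ex:pairs}(2), each $X_i$ has a Stein kernel with $\beta_i \leq \beta := \max(R-1, 1)$. Let $\eta := c/\log(n+1)$. We choose $c$ so small that for all $n \geq 1$ we have $\beta\eta \leq 1/100$ and $\lfloor 1/(15\beta\eta) \rfloor \geq 17 + 2\log_2 n$.

Since $\eta \leq 1/100$, a set $I$ of weight at least $1/8$ can be split into three sets $L$ of weight at least $1/40$. Each $S_L/\sqrt{v_L}$ is isotropic and log-concave, so that by Proposition~\ref{prop:three}
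\[
\|J(S_I)\| \leq 60\, (44 n)^2 \leq 2^{17} n^2 =: \Lambda_0 .
\]
Now Proposition~\ref{prop:memory} gives the assertion with $C = 34\beta$.
\end{proof}

\begin{remark}\label{rem:unconditional}
Suppose that the $X_i$ are also \emph{unconditional}, that is, their laws are invariant under sign changes of the coordinates. Then it suffices to assume $a_i^2 \leq c$. Indeed, in the proof of Proposition~\ref{prop:three} the $f_j$ are then even and unimodal on all lines parallel to a coordinate vector $\theta$. Hence $\int |\p_\theta f_j|$ is twice the density of $\la Z_j, \theta \ra$ at $0$, which is at most $2$ by (b). By symmetry $J(Z)$ is diagonal, so that (\ref{eq:three}) gives $\|J(Z)\| \leq 6/v$. We may thus take $\Lambda_0 = 240$.
\end{remark}

\section{Sums with a degenerate direction}\label{sec:counter}

In this section we show that the hypothesis of Theorem~\ref{thm:logconcave} cannot be made independent of $n$.

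\begin{theorem}\label{thm:counter}
For every $k \geq 1$ and $\delta \in (0,1)$ there are a dimension $n$, a unit vector $\theta \in \R^n$ and independent isotropic log-concave vectors $X_1, \ldots, X_k$ in $\R^n$ such that $S := k^{-1/2}(X_1 + \cdots + X_k)$ has the following properties.
\begin{enumerate}
\item[(1)] $\|J(S)\| \geq 1/\delta$.
\item[(2)] There is a Borel set $E$ with $\Prob(S \in E) \geq 1 - \delta$ and $\Prob(S + \delta\theta \in E) \leq \delta$.
\end{enumerate}
Moreover, the laws of the $X_i$ are images of each other under permutations of the coordinates.
\end{theorem}

The proof is by induction on $k$, and the property which is passed on is the following.

\begin{definition}[Degenerate tuple]\label{def:degenerate}
A $k$-tuple of independent isotropic log-concave vectors $(Y_i, U_i)$ in $\R \times \R^m$ is called \emph{$\eps$-degenerate} if there is a function $G \in C_b^1(\R^m)$ such that
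\[
\E \cosh (2D) \leq 1 + \eps, \qquad \mbox{where } D := \sum_{i=1}^k Y_i - G\Bigl( \sum_{i=1}^k U_i \Bigr).
\]
\end{definition}

For $k = 0$ we take $m = 1$ and $G = 0$, so that the empty tuple is $\eps$-degenerate for all $\eps > 0$.

\subsection{Reading one summand from the sum}

We first add to a degenerate tuple one more summand, which lives on a long cone. On the rare event that this summand is close to the apex, all but its first coordinate nearly vanish. The sum then reveals the contribution of the other summands to the first coordinate, and hence also that of the new one.

\begin{proposition}\label{prop:read}
Let $k \geq 1$, and suppose that $\eps$-degenerate $(k-1)$-tuples exist for all $\eps > 0$. Then for every $\eta > 0$ there are independent isotropic log-concave vectors $B_1, \ldots, B_k$ in some $\R^d$, a smooth function $F: \R^d \to \R$ and a function $H \in C_b^1(\R^d)$ with the following properties.
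\begin{enumerate}
\item[(1)] $\E F(B_1) = 0$, $\E F(B_1)^2 = 1$ and $\E F(B_1) B_1 = 0$.
\item[(2)] If $e^{-V}$ is the density of $B_1$, then $V + tF$ is convex for all sufficiently small $|t|$.
\item[(3)] The random variable $\Delta := F(B_1) - H(B_1 + \cdots + B_k)$ is bounded and centered, and $\E \Delta^2 \leq \eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $u \in C_c^\infty((-1,1))$ with $\int u(t)^2 e^{-t} dt = 1$, put $c_u := \int u'(t)^2 e^{-t} dt$, and choose $\eps < \eta/(2c_u)$. Let $B_j = (Y_j, U_j) \in \R \times \R^m$, $j = 2, \ldots, k$, be $\eps$-degenerate with function $G$. We write $Y := \sum Y_j$, $U := \sum U_j$ and $D := Y - G(U)$. As $G$ is bounded, we have $\E e^{2|Y|} < \infty$. These data remain fixed, and all limits below are taken as a parameter $K$ tends to $\infty$.

Independently of these vectors, let $(A, W)$ have a density proportional to $\exp(-a - a^2/K^3)$ on the convex set
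\[
\bigl\{ (a, w) \in \R \times \R^m \, : \, 0 \leq a \leq K,\ w \in (1 - a/K)[-\sqrt3, \sqrt3]^m \bigr\}.
\]
Then $W = (1 - A/K) Z$, where $Z$ is uniform on $[-\sqrt3, \sqrt3]^m$ and independent of $A$, and $A$ has the density
\[
q(a) = c_K\, e^{-a - a^2/K^3} (1 - a/K)^m \qquad \mbox{on } [0, K].
\]
By dominated convergence, the numbers $c_K$, $\sigma_K^2 := \Var A$ and $\lambda_K^2 := \E(1 - A/K)^2$ tend to $1$. The vector
\[
B_1 := \Bigl( \frac{A - \E A}{\sigma_K}, \frac{W}{\lambda_K} \Bigr)
\]
is isotropic and log-concave.

Let $a_K := K - \sqrt K$ and $q_K := q(a_K) \leq c_K e^{-a_K}$. For $-a_K \leq t \leq \sqrt K$ we have
\[
r_K(t) := \frac{q(a_K + t)}{q_K} = \exp\Bigl( -t - \frac{2 a_K t + t^2}{K^3} \Bigr) \Bigl( 1 - \frac{t}{\sqrt K} \Bigr)^m ,
\]
and we let $r_K(t) := 0$ for other $t$. Thus,
\begin{equation}\label{eq:rK}
r_K(t) \to e^{-t} \quad \mbox{for each } t, \qquad \mbox{and} \qquad r_K(t) \leq e^{3|t|/2} \quad \mbox{for all } t \mbox{ if } K \mbox{ is large}.
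\end{equation}

Write $B_1 + \cdots + B_k = (T_0, T') \in \R \times \R^m$, and define
\[
\hat A := \E A + \sigma_K \bigl( T_0 - G(T') \bigr) = A + \sigma_K \bigl( Y - G(U + W/\lambda_K) \bigr),
\]
\[
F_0 := q_K^{-1/2} u(A - a_K), \qquad H_0 := q_K^{-1/2} u(\hat A - a_K).
\]
Then $H_0$ is a $C_b^1$-function of $(T_0, T')$, and $\E F_0^2 = \int u^2 r_K \, dt \to 1$. Conditioning on $A = a_K + t$, we obtain
\begin{equation}\label{eq:error}
\E (F_0 - H_0)^2 = \int r_K(t)\; \E \bigl( u(t) - u(t + \sigma_K D_{K,t}) \bigr)^2 dt,
\end{equation}
where
\[
D_{K,t} := Y - G\Bigl( U + \frac{\sqrt K - t}{K \lambda_K}\, Z \Bigr).
\]
For fixed $t$ we have $D_{K,t} \to D$ almost surely. For $|t| \geq 1$ the square in (\ref{eq:error}) vanishes unless $\sigma_K(|Y| + \sup|G|) \geq |t| - 1$. If $\sigma_K \leq 8/7$, then this event has probability at most $C e^{-7|t|/4}$, with $C$ independent of $K$ and $t$. By (\ref{eq:rK}), dominated convergence applies, and
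\[
\lim \E (F_0 - H_0)^2 = \E \int \bigl( u(t) - u(t + D) \bigr)^2 e^{-t} dt .
\]
Since $\int u'(t+y)^2 e^{-t} dt = e^y c_u$, Minkowski's inequality shows that for every real $h$
\[
\int \bigl( u(t) - u(t+h) \bigr)^2 e^{-t} dt \leq c_u h^2 e^{|h|} \leq 2 c_u (\cosh 2h - 1),
\]
where we used $|h| e^{|h|/2} \leq 2 \sinh |h|$. Therefore,
\begin{equation}\label{eq:limit}
\lim \E (F_0 - H_0)^2 \leq 2 c_u \eps < \eta .
\end{equation}

It remains to normalize. Let $\ell$ be the orthogonal projection of $F_0$ onto the span of $1$ and $A$. As $\E |F_0|(1 + A) = O(K q_K^{1/2}) \to 0$ and $\sigma_K \to 1$, we have $\E \ell^2 \to 0$. Hence $\nu_K^2 := \E(F_0 - \ell)^2 \to 1$. We define $F$ and $H$ by
\[
F(B_1) = \frac{F_0 - \ell}{\nu_K}, \qquad H(T_0, T') = \frac{H_0}{\nu_K} + \mathrm{const},
\]
where the constant is chosen such that $\E \Delta = 0$.

Now (1) holds because $F(B_1)$ is a function of $A$ and $\E[W \mid A] = 0$. The function $F$ depends only on the first coordinate and has a bounded second derivative. On its domain, $V$ is a strictly convex quadratic polynomial in that coordinate. This gives (2). Finally, $\Delta$ is bounded because $0 \leq A \leq K$, and $\E\Delta^2 \leq \eta$ for large $K$ by (\ref{eq:limit}).
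\end{proof}

\subsection{Turning a function into a coordinate}

Next, we average $F$ over many independent copies of $B_1$, add Laplace noise, and adjoin the result as a new coordinate. This device preserves log-concavity. It is not ours: we have borrowed it from the recent work on the Kannan--Lov\'asz--Simonovits conjecture, cf. \cite{BKL}.

\begin{proposition}\label{prop:degenerate}
For all $k \geq 1$ and $\eps > 0$ there is an $\eps$-degenerate $k$-tuple whose laws are images of each other under permutations of the coordinates.
\end{proposition}

\begin{proof}
By induction on $k$, we may apply Proposition~\ref{prop:read}. Choose $\eta > 0$ and $\sigma \in (0, 1/2)$ such that
\[
e^{2k\eta} (1 - 2\sigma^2)^{-k} < 1 + \eps,
\]
and let $B_1, \ldots, B_k$, $F$ and $H$ be as in that proposition. For a large integer $N$, let $(B_1^{l,c}, \ldots, B_k^{l,c})$ be independent copies of $(B_1, \ldots, B_k)$, indexed by $1 \leq l \leq k$ and $1 \leq c \leq N$. Let $L_1, \ldots, L_k$ be further independent variables with density $2^{-1/2} e^{-\sqrt2 |x|}$. We put $\gamma := \sqrt{(1 - \sigma^2)/N}$ and, reading lower indices modulo $k$,
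\[
U_i := \bigl( B^{l,c}_{1 + i - l} \bigr)_{l,c} \in \R^{kNd}, \qquad
Y_i := \gamma \sum_{c=1}^N F\bigl(B_1^{i,c}\bigr) + \sigma L_i .
\]
Observe that $Y_i$ involves only blocks of $U_i$. Thus the vectors $(Y_i, U_i)$ are independent, and their laws differ by cyclic permutations of the index $l$. They are isotropic by Proposition~\ref{prop:read}(1).

The vector $(Y_i, U_i)$ is the independent product of log-concave blocks and of the vector $(Y_i, B_1^{i,1}, \ldots, B_1^{i,N})$. Up to an additive constant, the negative logarithm of the density of the latter at $(y, b_1, \ldots, b_N)$ equals
\[
\sum_c V(b_c) + \frac{\sqrt2}{\sigma} \Bigl| y - \gamma \sum_c F(b_c) \Bigr|
= \max_{\pm} \Bigl( \pm \frac{\sqrt2}{\sigma}\, y + \sum_c \Bigl( V \mp \frac{\sqrt2\, \gamma}{\sigma} F \Bigr)(b_c) \Bigr).
\]
By Proposition~\ref{prop:read}(2) this is convex if $N$ is large. Hence $(Y_i, U_i)$ is log-concave.

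The block of $\sum_i U_i$ with index $(l,c)$ is $B_1^{l,c} + \cdots + B_k^{l,c}$. Therefore, the $C_b^1$-function $G(z) := \gamma \sum_{l,c} H(z^{l,c})$ yields
\[
D = \sum_i Y_i - G\Bigl( \sum_i U_i \Bigr) = \gamma \sum_{l,c} \Delta^{l,c} + \sigma \sum_i L_i ,
\]
where the $\Delta^{l,c}$ are independent copies of $\Delta$. Since $\Delta$ is bounded and centered,
\[
\E e^{\pm 2D} = \bigl( \E e^{\pm 2\gamma\Delta} \bigr)^{kN} (1 - 2\sigma^2)^{-k}
\xrightarrow{N \to \infty} e^{2k(1 - \sigma^2)\E\Delta^2} (1 - 2\sigma^2)^{-k} < 1 + \eps .
\]
Thus the tuple is $\eps$-degenerate for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $X_i = (Y_i, U_i)$ be the tuple from Proposition~\ref{prop:degenerate} with $\eps := \delta^3/2$, and let $\theta$ be the first coordinate vector. Define
\[
g(z_0, z') := z_0 - k^{-1/2} G(k^{1/2} z'), \qquad \mbox{so that} \quad g(z + t\theta) = g(z) + t \quad \mbox{and} \quad g(S) = k^{-1/2} D .
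\]
As $\cosh 2D \geq 1 + 2D^2$, we have $\E\, g(S)^2 \leq \delta^3/4$. By Chebyshev's inequality, $E := \{|g| < \delta/2\}$ satisfies $\Prob(S \in E) \geq 1 - \delta$. Since $S$ and $S + \delta\theta$ cannot both lie in $E$, this proves (2).

If $S$ has no score, then (1) holds by definition. Otherwise, we apply (\ref{eq:score}) to smooth truncations of $g$ and pass to the limit. This gives $\E \la \rho_S, \theta \ra g(S) = 1$, whence $\la J(S)\theta, \theta \ra \geq 1/\E\, g(S)^2 \geq 1/\delta$.
\end{proof}

\begin{remark}
The dimension in Theorem~\ref{thm:counter} increases very rapidly with $k$, so a large gap remains between this construction and the threshold $\log(n+1)$ of Theorem~\ref{thm:logconcave}. Moreover, the proof of Proposition~\ref{prop:read} uses in an essential way that the first coordinate of one summand has a heavier tail than those of the others. It gives no information about identically distributed summands.
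\end{remark}

\end{document}
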